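# Locally primitive block designs of almost simple type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group acting locally primitively on a 2-design is known to be affine or almost simple. We classify the almost simple case, up to finitely many exceptions. Either the design belongs to one of two families of symmetric designs arising from orthogonal groups, or the group is 2-transitive on points. The 2-transitive designs are listed explicitly, apart from one case described by irreducible subgroups of $\mathrm{Sp}_{2m}(2)$.

## 1. Introduction

A *$2$-$(v,k,\lambda)$ design* $\mathcal D=(\mathcal P,\mathcal B)$ consists of $v$ points and $b$ blocks of size $k$, with any two points in exactly $\lambda$ blocks. It is *non-trivial* if $2<k<v-1$, and *symmetric* if $b=v$. We write $\mathcal D(\alpha)$ for the set of the $r$ blocks through a point $\alpha$. For $G\le\mathrm{Aut}(\mathcal D)$, the design is *$G$-locally primitive* if $G_\alpha$ is primitive on $\mathcal D(\alpha)$ and $G_\beta$ is primitive on $\beta$, for all points $\alpha$ and blocks $\beta$.

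Locally primitive designs are flag-transitive. Flag-transitive designs have mostly been classified under arithmetic hypotheses, such as $\lambda=1$ [6, 23] or $\gcd(r,\lambda)=1$ [2]. Symmetric designs with a 2-transitive or primitive rank 3 group are treated in [12, 10].

Chen, Hua, Li and Wu [7] proved that a locally primitive group is point-primitive, and is affine or almost simple. They asked for a classification [7, Problem 1.6]. Two special kinds of local action have been studied since: 2-homogeneous actions [8], which force the group to be 2-homogeneous on points, and dihedral actions [9].

We solve the almost simple case for all large designs, with no hypothesis on the parameters, the rank or the local actions.

**Theorem 1.1.** *There is a constant $v_0$ with the following property. Let $\mathcal D$ be a non-trivial $G$-locally primitive 2-design with $v>v_0$, where $G$ is almost simple with socle $T$. Then one of the following holds.*

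1. *$T=A_v$, the design is complete, and $v\ne 2k-1$.*
2. *$T=\mathrm{PSL}_n(q)$ with $n\ge3$, and $\mathcal D$ is $\mathrm{PG}_i(n-1,q)$ with $1\le i\le n-2$, or the complement of $\mathrm{PG}_{n-2}(n-1,q)$.*
3. *$T=\mathrm{PSU}_3(q)$, and $\mathcal D$ is the Hermitian unital.*
4. *$T=\Omega_{2m+1}(q)$ with $q$ odd and $m\geq2$, and $\mathcal D$ is the design of Example 3.2.*
5. *$T=\Omega_{2m+1}(3)$, and $\mathcal D$ is a design of Example 3.3.*
6. *$T=\mathrm{Sp}_{2m}(2)$, and the points are the quadratic forms of one type. Either $\mathcal D$ is a design of Example 3.4, or $G_\beta$ is almost simple, irreducible, and preserves no quadratic form.*

*Conversely, the designs in (1)–(5) and in Example 3.4 are $T$-locally primitive.*

**Corollary 1.2.** *Apart from finitely many designs, an almost simple group acting locally primitively on a 2-design has rank at most 3 on points. It is 2-transitive on points if the design is not symmetric.*

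We do not compute $v_0$. Small exceptions exist, for example for $\mathrm{PSL}_2(11)$, $M_{22}$ and $HS$; see [8]. The last alternative in (6) does occur, and an explicit list for it would require determining the relevant irreducible subgroups. The affine case of the problem is not treated here. The proof depends on the classification of finite simple groups.

As in the work on linear spaces [23], we use the fact that $s=r/\gcd(r,\lambda)$ divides every subdegree. For arbitrary $\lambda$ this number need not be large, so other inputs are needed. In large rank we use a variance estimate. In bounded rank we show that primitivity on a block forces the $p$-part of $k$ to be large, whereas the design equations force it to be small. These arguments leave a few natural actions, which we treat geometrically.

Section 2 contains preliminaries and Section 3 the examples. Section 4 treats alternating socles and parabolic stabilizers. Section 5 reduces the remaining cases to a short list, which is handled in Sections 6–8. The proofs are completed in Section 9.

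## 2. Preliminaries

Let $\mathcal D$ be a non-trivial $G$-locally primitive design, where $G$ is almost simple with socle $T$. Repeated blocks would make $G_\alpha$ imprimitive on $\mathcal D(\alpha)$, so blocks are sets of points. Fix $\alpha\in\beta$ and put
$$X=G_\alpha,\qquad Y=G_\beta,\qquad Z=X\cap Y.$$
Then $Z$ is maximal in both $X$ and $Y$.

By [7, Theorem 1.3], $X$ is maximal in $G$, and $T$ is transitive on points and on blocks. As observed in [8], $T$ is flag-transitive. Otherwise $T_\alpha$ is trivial on $\mathcal D(\alpha)$, so $T_\alpha=T_\beta$ by Fisher's inequality, and this subgroup is normal in $\langle X,Y\rangle=G$.

A *suborbit* is a $T_\alpha$-orbit on $\mathcal P\setminus\{\alpha\}$. Write
$$\theta=\frac{\lambda}{r}=\frac{k-1}{v-1}=\frac js,\qquad \gcd(j,s)=1.$$
The letter $M$ always denotes a maximal subgroup of $G$ containing $Y$.

**Lemma 2.1.**

1. *Every suborbit $\Delta$ satisfies $|\beta\cap\Delta|=\theta|\Delta|$. In particular $\beta$ meets $\Delta$, and $s$ divides $|\Delta|$.*
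2. *$\gcd(k,v)$ divides $s-j$, and $v<sk\le r^2\le|T_\alpha|^2$.*
3. *$T\not\le M$ and $M\cap X=Z$. If $Z$ fixes an object $E$ which $X$ does not fix, then $Z=X_E$.*

*Proof.* Counting flags in $\Delta\times\mathcal D(\alpha)$ gives $\lambda|\Delta|=r|\beta\cap\Delta|$. Part (2) follows from $sk=jv+(s-j)$ and $s,k\le r$. Part (3) follows from $G=TY=\langle X,Y\rangle$ and the maximality of $Z$. ∎

**Lemma 2.2.** *If $1\ne g\in T$, then $s\le|g^T|$. If $T$ is transitive on a set $\Omega$ and $T_\alpha$ is not, then $k\le|\Omega|^5$.*

*Proof.* We may take $g\notin T_\alpha$. Then $C_{T_\alpha}(g)$ fixes $\alpha^g$, which gives the first claim.

Let $\Lambda_\alpha$ be a $T_\alpha$-orbit on $\Omega$, with images $\Lambda_\gamma$ for $\gamma\in\mathcal P$. Put $\mu=|\Lambda_\alpha|/|\Omega|$ and $f_\gamma=1_{\Lambda_\gamma}-\mu$, so that $\sum_{\gamma\in\mathcal P}f_\gamma=0$. For $f=\sum_{\gamma\in\beta}f_\gamma$, Lemma 2.1(1) gives
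$$\|f\|^2=k\sum_{\gamma\in\beta}\langle f_\alpha,f_\gamma\rangle=k(1-\theta)\|f_\alpha\|^2 .$$
Thus $0<\|f\|^2\le k|\Omega|$. On a $T_\beta$-orbit $\Gamma$, the value of $f$ is $k(|\Lambda_\alpha\cap\Gamma|/|\Gamma|-\mu)$. A non-zero value therefore has modulus at least $k/|\Omega|^2$, and the bound follows. ∎

The *line* through two points is the intersection of the $\lambda$ blocks containing them. It is determined by any two of its points. For $A\trianglelefteq X$, let $A^{(\gamma)}$ be the corresponding normal subgroup of $G_\gamma$.

**Lemma 2.3.** *Let $L$ be a line through $\alpha$.*

1. *$X_L$ is intransitive on $\mathcal D(\alpha)$, and contains $X_\gamma$ for all $\gamma\in L\setminus\{\alpha\}$.*
2. *If $A\trianglelefteq X$ is trivial on $\mathcal D(\alpha)$, then $A^{(\gamma)}\le G_L$ for all $\gamma\in L$.*
3. *If $A,B\trianglelefteq X$ commute and $r>\max(|A|,|X:B|)$, then $B$ is transitive and $A$ is trivial on $\mathcal D(\alpha)$.*

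*Proof.* The group $X_L$ preserves the $\lambda<r$ blocks containing $L$, and (1) follows. For (2), $A^{(\gamma)}$ fixes each of these blocks. For (3), a normal subgroup of a primitive group is trivial or transitive, and the centralizer of a transitive group is semiregular. ∎

### Conventions and quoted results

We consider a sequence of designs with $v\to\infty$, and pass to subsequences freely. So $T$ is alternating of large degree, or of Lie type over $\mathbb F_q$ in characteristic $p$. In the latter case either $T$ is classical of dimension $n\to\infty$ (*large rank*), or the rank is bounded and $q\to\infty$. The letter $C$ denotes a constant depending only on whichever of these parameters is bounded.

For classical $T$, let $V$ be the natural module. We use the classes $\mathcal C_1,\dots,\mathcal C_8,\mathcal S$ of [3, 14], and the tables in [4] for small rank. A subgroup has *subspace type* if it is the stabilizer of a subspace, of a pair of subspaces ($T$ linear), or of a quadratic form ($T$ symplectic, $q$ even). Let $H$ be a core-free maximal subgroup of $G$.

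**(F1)** [14, 17] Let $n\to\infty$. If $H$ is not parabolic, its index has $p$-part at least $q^{n/2-O(1)}$. If $H$ is not of subspace type, then $|H\cap T|\le|T|^{1/2}q^{O(n)}$. If in addition $T$ is orthogonal or unitary and $|H\cap T|\ge|T|^{1/2}q^{-O(n)}$, then $H$ has *degree two*. This means that it preserves a decomposition into two summands, a quadratic extension field, or a subfield of index two. We count the orthogonal and symplectic subgroups of unitary groups as subfield subgroups.

**(F2)** [15, 21] If $H\in\mathcal C_6\cup\mathcal C_7\cup\mathcal S$, then one of the following holds:

- $H$ is alternating or symmetric on a fully deleted permutation module;
- $H\cap T=\mathrm{Sz}(q)<\mathrm{Sp}_4(q)$;
- $|H\cap T|=q^{o(n)}$;
- $H$ normalizes a proper connected irreducible semisimple algebraic subgroup defined over $\mathbb F_q$. Here $|H\cap T|\le q^{n+o(n)}$ if $T$ is orthogonal and $n\to\infty$.

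**(F3)** [16] Let $K$ be a finite linear group of bounded degree in characteristic $p$. Then $K/O_p(K)$ has a normal subgroup of bounded index which is an extension of an abelian $p'$-group by a product of simple groups of Lie type in characteristic $p$.

**(F4)** [24] For bounded Lie rank and $q\to\infty$, a primitive action of $G$ of bounded rank has parabolic stabilizers.

**(F5)** [3, 16, 19] For bounded Lie rank and $q\to\infty$, a core-free maximal subgroup containing a maximal torus of $T$ is parabolic, or is the normalizer of a connected reductive subgroup containing the corresponding algebraic torus.

## 3. Examples

**Example 3.1.** The complete design is $A_v$-locally primitive for large $v$ exactly when $v\ne2k-1$. The designs in Theorem 1.1(2) and (3) are classical. Their local actions are the natural actions on subspaces and affine spaces; see [7, 8].

**Example 3.2** (Higman [11]). Let $V$ be a non-degenerate quadratic space of dimension $2m+1\ge5$ over $\mathbb F_q$, with $q$ odd. The points are the singular points. Each block consists of those not perpendicular to a given singular point. This is a symmetric design with
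$$(v,k,\lambda)=\Big(\frac{q^{2m}-1}{q-1},\ q^{2m-1},\ q^{2m-2}(q-1)\Big).$$
Both local actions of $\Omega_{2m+1}(q)$ are affine with irreducible linear part, so they are primitive.

**Example 3.3** (see [10]). Take $V$ as above with $q=3$ and $m\geq 3$. Let $\mathcal P$ be the set of nonsingular points whose perpendicular hyperplane has type $\varepsilon=\pm1$. The blocks are the sets $\gamma^\perp\cap\mathcal P$ with $\gamma\in\mathcal P$. This is a symmetric design with
$$(v,k,\lambda)=\Big(\frac{3^m(3^m+\varepsilon)}2,\ \frac{3^{m-1}(3^m-\varepsilon)}2,\ \frac{3^{m-1}(3^{m-1}-\varepsilon)}2\Big).$$
Both local actions are the primitive action of $\Omega^\varepsilon_{2m}(3).2$ on a class of nonsingular points.

**Example 3.4.** Let $T=\mathrm{Sp}_{2m}(2)$, with $m$ large, act 2-transitively on the quadratic forms of type $\varepsilon$. Fix such a form $\alpha$. The map $x\mapsto\alpha+(x,\cdot)^2$ identifies $\mathcal P$ with $\{x\in V:\alpha(x)=0\}$. Let $\beta$ be one of the following sets.

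- (a) A totally singular subspace of dimension between $2$ and $m-1$.
- (b) $\mathcal P\cap w^\perp$, where $\alpha(w)=1$.
- (c) $\mathcal P\cap W$, where $W$ is a proper non-degenerate subspace of dimension at least $4$.
- (d) $\{x_1+\dots+x_t: x_i\in V_i,\ \alpha(x_i)=0\}$, where $V=V_1\perp\dots\perp V_t$ has isometric summands of dimension at least $4$.

In (c) and (d) we require the stabilizer of $W$, or of the decomposition, to be maximal in $T_\alpha$. In (a) and (b) the corresponding maximality is automatic. The group $T_\beta$ is primitive on $\beta$: it is affine and 2-transitive in (a) and (b), it contains $\mathrm{Sp}(W)$ in (c), and it is in product action in (d). So $\beta^T$ is a locally primitive design.

For the last alternative of Theorem 1.1(6), let $m$ be even and take $S_{2m+2}<\mathrm{Sp}_{2m}(2)$. The subgroup $S_{2m+1}$ fixes a unique form, and is maximal in its orthogonal group by the classification of groups generated by transvections [13]. This gives a locally primitive design with $k=2m+2$.

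## 4. Alternating socles and parabolic stabilizers

**Lemma 4.1.** *If $T=A_n$, then Theorem 1.1(1) holds.*

*Proof.* If $X$ is primitive on the $n$ letters, then $|X|<4^n$ by [22], contrary to Lemma 2.1(2). So $X$ is intransitive on pairs of letters. Lemma 2.2, with $g$ a 3-cycle, gives $v<sk\le n^{13}$. Hence $\alpha$ is a subset $U$ of bounded size $a$.

If $a=1$, then $Z$ is the full stabilizer in $X$ of $\beta\setminus\{\alpha\}$, and (1) follows. Let $a\ge2$, and let $B$ be the alternating group on the complement of $U$. By Lemma 2.3(3), $B$ is transitive and $\mathrm{Alt}(U)$ is trivial on $\mathcal D(\alpha)$.

Suppose $a\ge3$. Take $U'$ with $U'\setminus U=\{x,y\}$, and $u\in U\cap U'$. The 3-cycle $(u\,x\,y)$ fixes the line $L$ through $U$ and $U'$. So $L$ contains $U-u+x$ and $U-u+y$. The stabilizers of these sets in $B$ generate $B$, contradicting Lemma 2.3(1).

Suppose $U=\{1,2\}$, and regard $\beta$ as a graph. Since $X=BZ$, the group $Z$ interchanges $1$ and $2$. Let $N_1$ be the set of letters outside $U$ adjacent to $1$ but not to $2$, and define $N_2$ symmetrically. If $N_1\ne\emptyset$, then $Z$ is the full stabilizer in $X$ of $\{N_1,N_2\}$. That stabilizer contains an element $(1\,2)(x\,y)$ fixing $N_1$, and this element does not preserve $\beta$.

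So $N_1=N_2=\emptyset$, and the components of $\beta$ are complete graphs. They have at least three vertices by Lemma 2.1(1), so primitivity leaves a single component $K_c$. The two suborbits now give $(c-2)/(n-2)=\binom{c-2}{2}/\binom{n-2}{2}$. Hence $c=n$, which is absurd. ∎

For the rest of this section $P=T_\alpha$ is parabolic, and $Q=O_p(P)$. The group $Q$ is trivial or transitive on $\mathcal D(\alpha)$. The word *collinear* refers to the building.

**Lemma 4.2.** *If $Q$ is trivial on $\mathcal D(\alpha)$, then $T=\mathrm{PSL}_n(q)$ and $\mathcal D=\mathrm{PG}_i(n-1,q)$.*

*Proof.* Choose $\gamma$ in the suborbit given by the longest element of the Weyl group, and let $L$ be the line through $\alpha$ and $\gamma$. Then $T_L$ contains $Q(P\cap T_\gamma)$ and $Q^{(\gamma)}$.

If $P$ is conjugate to its opposite, then $Q(P\cap T_\gamma)=P$, contrary to Lemma 2.3(1). So $T$ has type $A_{n-1}$, $D_m$ with $m$ odd, or $E_6$, and $P$ omits a single node $\delta$. The group $Q(P\cap T_\gamma)$ is parabolic, and omits $\delta$ and one further node $\delta'$. Since $Q^{(\gamma)}\not\le P$, the group $T_L$ is the maximal parabolic subgroup omitting $\delta'$. By symmetry, both $\alpha$ and $\gamma$ lie in its residue.

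Thus $L$ contains a point $\gamma_1$ collinear with $\alpha$. The parabolic subgroup $Q(P\cap T_{\gamma_1})\le T_L$ omits only $\delta$ and its neighbours, so $\delta'$ is adjacent to $\delta$. Up to duality, the pairs $(\delta,\delta')$ in Bourbaki's numbering are $(a,2a)$ for $A_{n-1}$, $(m,1)$ for $D_m$, and $(1,6)$, $(3,4)$ for $E_6$. For the pair $(3,4)$ the residue is a projective plane, so $\gamma$ would be collinear with $\alpha$. Only $A_{n-1}$ with $a=1$ remains. There $L$ contains the projective line through $\alpha$ and $\gamma$, so every block is a subspace. ∎

**Lemma 4.3.** *If $Q$ is transitive on $\mathcal D(\alpha)$, then $\mathcal D$ is a Hermitian unital, the complement of $\mathrm{PG}_{n-2}(n-1,q)$, or the design of Example 3.2.*

*Proof.* The kernel of $Q$ on $\mathcal D(\alpha)$ is $Q_0=Q\cap Z$, and $Q/Q_0$ is a chief factor of $X$ of order $r$. Also $P=Q(Z\cap T)$. By the Schur–Zassenhaus theorem, $Z$ contains a maximally split torus $H$ of $P$.

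Suppose $T$ has Lie rank one. For $\mathrm{PSL}_2(q)$, the overgroups of $H$ give $k\in\{2,v-1\}$. For the other groups $Z\ge\Phi(Q)H$. The only maximal subgroup other than $P$ containing $\Phi(Q)H$ is of type $\mathrm{GU}_2(q)$ in $\mathrm{PSU}_3(q)$, and it gives the unital.

Now let the Lie rank be at least two. Let $\delta$ be a node omitted by $P$, with root subgroup of order $q_\delta$. The suborbit of points joined to $\alpha$ by a line of type $\delta$ has length with $p$-part $q_\delta$. Since $s$ divides $r$, we get $s\mid q_\delta$. Since $k\mid vr$, the $p'$-part of $k$ divides $\gcd(k,v)<s$. Therefore
$$k_p>v/s^2\ge|Q|/q_\delta^2,\qquad b_p=r/k_p<q_\delta^2. \tag{4.1}$$

We claim that $M$ is parabolic. In large rank this follows from (4.1) and (F1). In bounded rank, suppose instead that $M$ is reductive of maximal rank, as in (F5). The intersection of its identity component with the algebraic parabolic subgroup defined by $P$ is parabolic in that component. So $|M:Z|_p$, and hence $k_p$, is bounded. By (4.1), $|Q|\le Cq_\delta^2$. This holds only for $\mathrm{PSL}_3(q)$ on points or lines. There $Z$ contains a Levi subgroup, whose maximal overgroups are parabolic. The claim follows.

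The parabolic subgroup $P'=M\cap T$ shares an apartment with $P$. As $(P\cap P')Q=P$, it contains a Levi subgroup $L_0$ of $P$. The simple root subgroups outside $L_0$ are conjugate in $X$, and $Q_0\trianglelefteq X$. So $P'$ contains all of them or none. The former would give $Q\le P'$. Hence $P'$ is the opposite parabolic subgroup $L_0Q^-$.

It follows that $Q_0=1$ and that $Q$ is a minimal normal subgroup of $X$. Then $Z$ is also irreducible on $Q^-$, so $T_\beta=P'$. Thus $\beta$ is the big cell, and $k=|Q|$.

Each line of the building through $\alpha$ has exactly one point outside $\beta$, so $\theta=1-1/q_\delta$. Minimality of $Q$ leaves the pairs
$$(A_{n-1},P_a),\ (B_m,P_1),\ (C_m,P_m),\ (D^\pm_m,P_1),\ (D_m,P_m),\ ({}^2A_{2m-1},P_m),\ (E_6,P_1),\ (E_7,P_7),$$
with $q$ odd for $B_m$ and $C_m$. In all of them $q_\delta=q$, so $v=1+q+q^2+\dots+|Q|$. Comparison with $|T:P|$ leaves projective space and $(B_m,P_1)$, which includes $(C_2,P_2)$. ∎

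## 5. A reduction

From now on $T$ is of Lie type and $X$ is not parabolic. By Tits' lemma $p\mid v$, so $p\nmid s$.

**Lemma 5.1.** *In large rank, $X$ is the stabilizer of a non-degenerate subspace or complementary pair of bounded dimension, a nonsingular point, or a quadratic form.*

*Proof.* By the tables of [18], $T_\alpha$ is intransitive on totally singular 3-spaces. Apply Lemma 2.2 to this set and to a long root element. We get $v<sk\le q^{O(n)}$, and (F1) completes the proof. ∎

For the rest of this section the rank is bounded. Let $\bar G$ be the ambient simple algebraic group, and let $\rho$ be its rank. For Suzuki and Ree groups we take the field to have $q^2$ elements, and use cyclotomic polynomials over $\mathbb Q(\sqrt p)$.

**Lemma 5.2.** *We have $k\le Ck_p^2q^\rho$ and $v\le Cs^3q^\rho$.*

*Proof.* An abelian $p'$-section of $T$ is covered by a nilpotent $p'$-subgroup, which normalizes a maximal torus. So such a section has order at most $Cq^\rho$.

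Let $N\le T_\beta^{\beta}$ be a minimal normal subgroup of the primitive group $Y^\beta$. If $N$ is abelian, then $k$ is a power of $p$ or $k\le Cq^\rho$. Otherwise $N=S^t$ with $S$ simple and $t$ bounded. By (F3) we may assume that $S$ is of Lie type in characteristic $p$ and has unbounded order. Then $|S|\le C|S|_p^2\,\tau$, where $\tau$ is the order of a maximal torus of $S$, and $\tau^t\le Cq^\rho$.

If $N$ is regular or of diagonal type, then $k$ is a power of $|S|$, and the first bound follows. Otherwise $N_\alpha=S_0^t$, where $S_0$ is the intersection of $S$ with a maximal subgroup of an almost simple group.

If $S_0$ is parabolic, then $T_\beta$ has bounded rank on $\beta$. Since $\beta$ meets every suborbit, $T$ has bounded rank on $\mathcal P$, contrary to (F4). So $O_p(S_0)=1$ by the Borel–Tits theorem, and (F3) gives $|S_0|_p^2\le C|S_0|$. The first bound follows.

The same calculation for $T$ on $\mathcal P$ gives $v\le Cv_p^2q^\rho$. As $\gcd(k,v)<s$, either $v_p<s$ or $k_p<s$. Together with $v<sk$, this proves the second bound. ∎

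We use the Sylow $\Phi_e$-tori $S_e$ of Broué and Malle [5]. Let $E$ be the set of $e$ such that $T_\alpha$ contains $N_T(S_e)$ for some choice of $S_e$.

**Lemma 5.3.** *There is a bounded integer $c$ such that $s$ divides $c\prod_{e\in E}\Phi_e(q)$. If $E\ne\emptyset$, then $X$ has maximal rank, and $\Phi_e$ divides the polynomial $v(q)-1$ for each $e\in E$.*

*Proof.* Let $\ell$ be a prime dividing $s$. As $\ell\nmid v$, the group $T_\alpha$ contains a Sylow $\ell$-subgroup $R$ of $T$. For a suitable $e$, $R$ contains the $\ell$-part of $S_e\cap T$. The index is bounded, and equals $1$ if $\ell$ is large.

By Lemma 2.1(1), a subgroup of $R$ of index less than $s_\ell$ fixes only $\alpha$. Its normalizer therefore lies in $X$. So either $s_\ell$ is at most the index just mentioned, or $e\in E$.

If $e\in E$, then $X$ contains a maximal torus, so it has maximal rank by (F5). Choose a root outside the root system of $X$, relative to a maximal torus containing $S_e$. This root vanishes on a $\Phi_e$-subtorus of $S_e$ of $\Phi_e$-corank at most one. The centralizer of that subtorus is not in $X$. Hence $s_\ell\le c_\ell\,\Phi_e(q)_\ell$, where $c_\ell$ is bounded and equals $1$ for large $\ell$.

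The last assertion is the generic Sylow congruence [5], applied to $T$ and to $T_\alpha$. ∎

**Proposition 5.4.** *In bounded rank, up to isomorphisms and automorphisms of simple groups, one of the following holds.*

1. *$\alpha$ is a non-degenerate plane, and $T$ is symplectic or orthogonal with $n\ge6$.*
2. *$\alpha$ is an antiflag, and $T=\mathrm{PSL}_n(q)$ with $n\ge3$.*
3. *$\alpha$ is a nonsingular point, and $T=\mathrm{PSU}_n(q)$ with $n\ge3$, or $T=\Omega_n(q)$ with $nq$ odd and $n\ge5$.*
4. *$\alpha$ is a quadratic form, and $T=\mathrm{Sp}_n(q)$ with $q$ even and $n\ge4$.*
5. *$T=\mathrm{PSL}_2(q)$ with $T_\alpha$ dihedral, or $T=G_2(q)$ with $T_\alpha=\mathrm{SL}_3^{\pm}(q).2$.*

*Proof.* If $E=\emptyset$, then $s$ is bounded and $v\le Cq^\rho$. The only primitive actions of so small a degree are the parabolic actions of linear groups on points and hyperplanes. So $X$ has maximal rank.

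Let $\bar X$ be the corresponding connected group. Put $d=\dim\bar G-\dim\bar X$ and $\sigma=\sum_{e\in E}\deg\Phi_e$. Lemmas 5.2 and 5.3 give
$$d\le3\sigma+\rho. \tag{5.1}$$
Also $3\dim\bar X\ge\dim\bar G$ by Lemma 2.1(2). This excludes torus normalizers except in $\mathrm{PSL}_2(q)$.

*Reducible subgroups.* Let $\alpha$ be a non-degenerate subspace, or a complementary pair, of dimension $a$ with $2\le a\le n/2$. The only proper non-degenerate subspaces invariant under $N_T(S_e)$ are $C_V(S_e)$ and $[V,S_e]$, and the former is not the larger. So $S_e$ is trivial on $\alpha$ and fixed-point-free on its complement. (If $n=2a$, these roles may be exchanged.) This gives the following bounds.

| $T$ | $d$ | bound on $\sigma$ |
|---|---|---|
| linear or unitary | $2a(n-a)$ | $n-a-1$ |
| symplectic | $a(n-a)$ | $n-a-2$ |
| orthogonal, $n>2a$ (here $n-a$ is even) | $a(n-a)$ | $(n-a)/2$ |
| orthogonal, $n=2a$ | $a^2$ | $a-2$ |

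Now (5.1) leaves only case (1). The stabilizers with $a=1$ that have maximal rank give (2) and (3).

*Irreducible subgroups of classical groups.* Apart from case (4), $\bar X$ has one of the types $\mathrm{GL}_a^t$, $\mathrm{Sp}_a^t$, $\mathrm{SO}_a^t$ with $n=at$, or type $\mathrm{GL}_{n/2}$. Choose $g\in T\setminus X$ supported on a non-degenerate subspace that is compatible with this structure and is as small as possible. Then $C_{T_\alpha}(g)$ fixes $\alpha^g$. Its index in $T_\alpha$ has $p'$-part at most $Cq^n$, and at most $Cq^{n/2}$ for type $\mathrm{GL}_{n/2}<\mathrm{Sp}_n$. So Lemma 5.2 gives $d\le3n+\rho$, respectively $d\le 3n/2+\rho$.

We have $d=n(n-a)$ for $\mathrm{GL}_a^t$, and $d=n(n-a)/2$ for $\mathrm{Sp}_a^t$ and $\mathrm{SO}_a^t$. For $\mathrm{GL}_m$ with $n=2m$ we have $d=m(m\pm1)$. The solutions in types $A_3$ and $C_2$, and $\mathrm{GL}_4<D_4$, become subspace stabilizers under the standard isomorphisms and graph automorphisms. The other solutions appear in Table 1, together with the triality novelty of type $A_2T_2$.

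*Exceptional groups.* The maximal rank subgroups with $3\dim\bar X\ge\dim\bar G$ are listed in [1, 19]. Apart from $A_2<G_2$, they also appear in Table 1.

The last column of Table 1 bounds the total degree of the distinct cyclotomic polynomials dividing both $|T_\alpha|$ and $v-1$. It is obtained by evaluating the order formula for $v$ at roots of unity, and it covers all twisted forms.

**Table 1.**

| $\bar G$ | $\bar X$ | $d$ | bound on $\sigma$ |
|---|---|---|---|
| $A_5$ | $A_2^2T_1$ | 18 | 3 |
| $C_3$ | $A_2T_1$ | 12 | 2 |
| $C_3$ | $A_1^3$ | 12 | 2, or $4^*$ |
| $C_4$ | $A_1^4$ | 24 | 2 |
| $C_4$ | $C_2^2$ | 16 | 2, or $4^*$ |
| $D_4$ | $A_1^4$ | 16 | 2, or $4^*$ |
| $D_4$ | $A_2T_2$ | 18 | 4 |
| $C_6$; $D_6$ | $C_3^2$; $D_3^2$ | 36 | 8 |
| $D_m$, $m=5,6,7,8$ | $A_{m-1}T_1$ | 20, 30, 42, 56 | 4, 6, 6, 6 |
| $G_2$ | $A_1^2$ | 8 | 0, or $2^*$ |
| $F_4$ | $B_4$ or $C_4$ | 16 | $4^*$ |
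| $F_4$ | $D_4$ | 24 | 4, or $8^*$ |
| $F_4$ | $A_1C_3$, $B_2^2$ | 28, 32 | 2, 8 |
| $E_6$ | $D_5T_1$, $A_1A_5$, $D_4T_2$ | 32, 40, 48 | 4, 6, 10 |
| $E_7$ | $E_6T_1$, $A_1D_6$, $A_7$ | 54, 64, 70 | 8, 16, 17 |
| $E_8$ | $A_1E_7$, $D_8$, $A_2E_6$ | 112, 128, 162 | 26, 20, 26 |

The unstarred entries violate (5.1). For the starred entries put $S=\prod_{e\in E}\Phi_e(q)$, and write $\theta=J/(cS)$ with $J$ an integer. Then $\gcd(k,v)$ divides $cS-J$. In each case $v_p>cS$, so
$$k_p\mid cS-J. \tag{5.2}$$

(i) *$T={}^2G_2(q^2)$ and $S=q^2-1$.* Here $q^6/C\le k\le|T_\alpha|\le q^6$, so $J$ is bounded. Lemma 5.2 gives $k_p\ge q^2/C$. Then (5.2) forces $c+J=0$, which is impossible.

(ii) *$S=q^4+1$.* For $B_4$ or $C_4$ in $F_4$ we have $v=q^8(q^8+q^4+1)$. For $\mathrm{Sp}_4(q^2)<\mathrm{Sp}_8(q)$ and $\Omega_4^-(q^2)<\Omega_8^-(q)$ we have $v=q^8(q^6-1)(q^2-1)/2$, the constant being forced by $S\mid v-1$.

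Since $q^{12}/C\le k\le Ck_p^2q^4$ and $k_p\le Cq^4$, the integer $J$ is bounded and $k_p\ge q^4/C$. So (5.2) gives $J=c$. Hence
$$k=q^4(q^8+1)\quad\text{or}\quad k=q^4(q^8-q^6-q^4+2)/2.$$
For large $q$, neither number divides the order of the relevant group.

(iii) *$S=x^2+x+1$ and $v=x^3(x^2-1)(x-1)/3$.* Here $x=q^4$ for ${}^3D_4(q)<F_4(q)$, and $x=q^2$ for $\mathrm{Sp}_2(q^3)<\mathrm{Sp}_6(q)$. In both cases $q^\rho\le x^{3/2}$.

Since $k\ge Jx^4/C$, Lemma 5.2 gives $k_p\ge J^{1/2}x^{5/4}/C$. As $k_p\le Cx^2$, we get $J\le Cx^{3/2}$. So $\min(k_p,x^2)$ exceeds $|c(x+1)-J|$, and (5.2) gives $J=c(x+1)$. Then $k=x^2(x^3-x^2-2x+3)/3$. This has a non-cyclotomic factor, so it does not divide $|T|$ for large $q$. ∎

## 6. Subspaces and antiflags

In the first two lemmas, $\alpha$ is a non-degenerate subspace $U$ (or a complementary pair) of dimension $a\ge2$, as in Lemma 5.1 or Proposition 5.4(1). Let $A$ and $B$ be the groups of type $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$ on $U$ and on $U^\perp$. Since $r>\sqrt v$, Lemma 2.3(3) shows that $B$ is transitive and $A$ is trivial on $\mathcal D(\alpha)$.

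**Lemma 6.1.** *$T$ is orthogonal, $a=2$, and $q$ is bounded.*

*Proof.* Suppose first that $A$ is not of type $\Omega_2$. Choose $U'\in\mathcal P$ meeting $U$ and $U^\perp$ trivially. Let $L$ be the line through $U$ and $U'$, and let $\pi$ be the projection onto $U^\perp$.

The group $A^{(U')}$ is irreducible on $U'$. It contains an element $g$ with $0\ne[V,g]\ne U'$, namely a transvection or a product of two reflections. For each such $g$,
$$U\ne U^g\in L,\qquad U^g\le U+[V,g].$$
So $X_L$ contains the pointwise stabilizer in $B$ of $\pi([V,g])$. These subspaces have zero intersection as $g$ varies.

The pointwise stabilizers therefore generate $B$. In large rank, they generate a subgroup of index $q^{O(n)}$ which lies in no subgroup of subspace type, so (F1) applies. In bounded rank, $B$ is symplectic and is generated by the stabilizers of two independent vectors. For linear groups the same argument is applied to $V$ and $V^*$ together. Thus $B\le X_L$, contradicting Lemma 2.3(1).

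Now let $A$ have type $\Omega_2$, with $q\to\infty$. Choose a 4-space $W=U\perp U_1$ of minus type. The group $A$ is cyclic of order $(q\pm1)/\gcd(2,q-1)$, and lies in a split torus of $\Omega(W)\cong\mathrm{PSL}_2(q^2)$. Take a conjugate $A^{(U')}$ such that the four fixed points of the two groups on the projective line have cross-ratio outside $\mathbb F_q$. By Dickson's theorem the two groups generate $\Omega(W)$.

So the line $L$ through $U$ and $U'$ contains the $\Omega(W)$-orbit of $U$. For every nonsingular $w\in U_1$, this orbit has a member other than $U$ inside $U+\langle w\rangle$. Hence $X_L$ contains all the groups $B_w$. They generate $B$, which is again a contradiction. ∎

**Lemma 6.2.** *The case left by Lemma 6.1 does not occur.*

*Proof.* Here $q$ is bounded and $n\to\infty$. We first bound $s$. The planes $U'\ne U$ lying in $U+\langle w\rangle$ for some singular $w\in U^\perp$ form a union of suborbits.

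- If $n=2i+2$ and $U^\perp$ has type $\eta$, their number is $(q+1)(q^i-\eta)(q^{i-1}+\eta)$. Modulo $q^{i-1}+\eta$, the number $v$ is congruent to $q^2(q^2+1)/2$ or $q^2(q-1)^2/2$.
- If $n$ is odd, their number is $(q+1)(q^{n-3}-1)$. Modulo $q^{n-3}-1$, the number $v$ is congruent to $q(q\pm1)/2$.

These congruences hold after clearing bounded denominators, and no residue equals $1$. As $s\mid v-1$, we get $s\le Cq^{n/2}$. Hence $k\ge q^{3n/2}/C$.

Let $\Omega$ be a $T$-orbit of nonsingular points meeting $U$. Since $T_\alpha=B(Z\cap T)$, the group $Z\cap T$ is transitive on $\Omega\cap U$. So $T_\beta$ is transitive on the set $\Gamma$ of points of $\Omega$ lying on members of $\beta$.

Suppose a point of $\Gamma$ lies on $h$ members of $\beta$ and on $h_0$ members of $\mathcal P$. Lemma 2.1(1) gives $h-1=\theta(h_0-1)$, so $h\ge h_0/s\to\infty$. Moreover
$$1-\frac{|\Gamma|}{|\Omega|}=1-\frac{kh_0}{vh}=\frac{(1-\theta)(v-h_0)}{vh}<\frac1h .$$
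Thus $M\cap T$ has an orbit of density tending to $1$ on $\Omega$.

Suppose $M$ is reducible. The density forces it to be the stabilizer of a totally singular subspace $W$ with $\dim W\to\infty$. Then $Z=X_{W\cap U^\perp}$, so $Y\cap O_p(M)\ne1$. This normal subgroup of $Y$ is non-trivial on $\beta$, because each point of $\Gamma$ is an intersection of members of $\beta$. So it is transitive on $\beta$. But it is trivial on $V/W^\perp$, so $\Gamma$ lies in $U+W^\perp$, contrary to the density.

So $M$ is irreducible. The density also excludes the alternating and symmetric groups in (F2), and decompositions into summands of dimension at most $2$. The bound on $k$ excludes the rest of $\mathcal C_6\cup\mathcal C_7\cup\mathcal S$. It also excludes tensor products $V_1\otimes V_2$ with $\dim V_1\le\dim V_2\le2\dim V_1$.

In the remaining cases, call a subspace *closed* if it is invariant under the projections, the field, the algebra $\mathrm{End}(V_1)$, or the Galois automorphism defining $M$. The closure $\hat U$ of $U$ is proper and $Z$-invariant.

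If $\hat U=U$, then every point of $\Gamma$ is an intersection of closed planes, so it is closed. But closed points have density tending to $0$. So $Z=X_{\hat U}$, and $|M\cap T|\ge|T|^{1/2}q^{-O(n)}$. By (F1), $M$ has degree two, so $\dim\hat U\le4$. Now $Z$ has index $q^{O(n)}$ in $G$, contradicting (F1). ∎

The next lemma uses only flag-transitivity.

**Lemma 6.3.** *$\mathcal P$ is not the set of antiflags of $\mathrm{PG}(n-1,q)$ with $n\ge3$.*

*Proof.* Write $\alpha=(x,H)$. Let $\Gamma$ be the set of projective points occurring in members of $\beta$. Each occurs $h=k/|\Gamma|$ times. Let $w$ be the number of points of $\Gamma$ off $H$. Apply Lemma 2.1(1) to the antiflags with point $x$, and to those whose point is off $H$. This gives
$$h-1=\theta(q^{n-1}-1),\qquad hw-1=\theta(q^{2n-2}-1).$$
So $w=q^{n-1}+1-q^{n-1}/h$, and $h$ is a power of $p$ with $1<h<q^{n-1}$. The number of points off $H$ and outside $\Gamma$ is therefore $q^{n-1}/h-1\equiv-1\pmod p$.

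Next,
$$k=1+\theta(v-1)=1+(h-1)\,\frac{q^n+q-1}{q-1}.$$
So $q-1$ divides $h-1$. Hence $h\ge q$ and $|\Gamma|>q^{n-1}$. Dually, more than $q^{n-1}$ hyperplanes occur in $\beta$.

Choose a vector $y$ on each point outside $\Gamma$, and consider the polynomial $1+\sum_y f(y)^{q-1}$ in $f\in V^*$. It is non-zero at the origin. It vanishes whenever $\ker f$ occurs in $\beta$, so it has more than $(q-1)q^{n-1}$ zeros. Its degree is at most $q-1$, and this contradicts the Schwartz–Zippel bound. ∎

## 7. Nonsingular points and quadratic forms

Now $\alpha=\langle u\rangle$ is a nonsingular point, or $\alpha$ is a quadratic form. In bounded rank we are in case (3) or (4) of Proposition 5.4.

We attach to $\mathcal P$ an affine homogeneous variety $\bar{\mathcal P}$, whose tangent space at the base point has an $\mathbb F_q$-form $\mathcal T$.

| $T$ | $\bar{\mathcal P}$ | $\mathcal T$ |
|---|---|---|
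| orthogonal | the affine quadric through $u$ | $\alpha^\perp$ |
| unitary | the variety of antiflags | $\mathrm{Hom}(\alpha,\alpha^\perp)$ |
| symplectic | the affine space of quadratic forms | a Frobenius twist of $V$ |

Call $Z$ *tangentially irreducible* if its only invariant $\mathbb F_q$-subspaces of $\mathcal T$ are $0$, $\mathcal T$ and, for orthogonal groups with $q$ even, $\alpha$.

**Lemma 7.1.** *Suppose that $Z$ is tangentially irreducible. Suppose that $M$ normalizes a proper connected irreducible semisimple group $\bar M$, defined over $\mathbb F_q$ and not fixing $\alpha$. Then $\bar M$ is transitive on $\bar{\mathcal P}$.*

*Proof.* The tangent space of the orbit is non-zero, $Z$-invariant and defined over $\mathbb F_q$. It is not $\alpha$, since otherwise $V$ would be spanned by common eigenvectors of $\mathrm{Lie}(\bar M)$. So the orbit is dense.

The unipotent radical of the stabilizer is normalized by $Z$, and is therefore trivial. So the orbit is affine, and its complement is a Frobenius-stable divisor.

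This divisor is principal. Indeed, the Picard group is trivial in the orthogonal and symplectic cases. In the unitary case it is $\mathbb Z$, and the Frobenius map reverses signs. A defining function is invariant under the semisimple group $\bar M$, so it is constant. Thus the divisor is empty. ∎

We combine this with the following consequence of [20, Theorem A].

**(F6)** A proper connected irreducible subgroup transitive on $\bar{\mathcal P}$ is contained in:

- $\mathrm{Sp}_n$, in the unitary case;
- $G_2<\mathrm{Sp}_6$, in the symplectic case;
- $\mathrm{Sp}_2\otimes\mathrm{Sp}_{n/2}$, in the orthogonal case with $n$ even and large;
- $G_2<\mathrm{SO}_7$, or (for $p=3$) $C_3<\mathrm{SO}_{13}$ or $F_4<\mathrm{SO}_{25}$, in the orthogonal case with $n$ odd.

### 7.1. Nonsingular points

A *tangent neighbour* of $\alpha$ is a point $\langle u+w\rangle$ with $0\ne w\in\alpha^\perp$ singular. Comparing the number of tangent neighbours with the other subdegrees gives the following bounds.

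- If $T$ is orthogonal and $n=2m+1$, then $s\mid(q^m\pm1)/2$ and $k>q^m/2$.
- If $T$ is orthogonal and $n=2m$, then $s\mid q^{m-1}\pm1$ and $k>q^m/4$.
- If $T$ is unitary, then $s\mid(q^{n-1}-(-1)^{n-1})/(q+1)$ and $k>q^n-q-1$.

**Lemma 7.2.** *$Y$ is reducible on $V$.*

*Proof.* Suppose not. Then $M$ is irreducible.

*Step 1: $\alpha$ lies in no summand of an $M$-invariant decomposition. If $M$ is a subfield subgroup, $\alpha$ is not defined over the subfield.*

In the first situation, primitivity allows only one point of $\beta$ in each summand, so $k\le n$. In the second, all points of $\beta$ are defined over the subfield. For unitary groups there are fewer than $k$ such points. For orthogonal groups, let $\mathsf Q$ be the quadratic form. The invariant $(u,u')^2/\mathsf Q(u)\mathsf Q(u')$ takes every non-zero square value on $\mathcal P$, but only subfield values on $\beta$. So $\beta$ misses a suborbit.

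This settles the unitary groups of bounded rank. Indeed, by Lemma 2.3(3), $Y$ contains a homology with centre $\alpha$ and order at least $(q+1)/n$. By Wagner's classification of groups generated by homologies of order greater than $2$ [25], $M$ is then imprimitive, with $\alpha$ in a summand.

*Step 2: $Z$ is tangentially irreducible.*

Otherwise $Z$ is the full stabilizer in $X$ of a subspace, or an orthogonal or symplectic subfield subgroup of $X$. In large rank (F1) shows that $M$ has degree two. In bounded rank $n=2m+1$, and $|M\cap T|\ge k|Z\cap T|\ge q^{m^2}/C$. By the list of large subgroups [1], $M$ is then a subfield subgroup of index two, or $M\cap T=G_2(q)<\Omega_7(q)$.

The group $G_2(q)$ is primitive on $\mathcal P$, so it would give $\beta=\mathcal P$. In the other cases, Step 1 shows that the components or conjugates of $u$ span a plane $\Pi$. So $Z=X_\Pi$. But $X_\Pi\not\le M$: in large rank its index is $q^{O(n)}$, and in bounded rank it is not defined over a proper subfield.

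*Step 3: $T$ is orthogonal, $q=p$, $n\to\infty$, and $M$ is monomial, alternating or symmetric.*

If $M$ is the subfield subgroup defined by $\varphi$, then $Z$ fixes $\alpha+\alpha^\varphi$. If $M\in\mathcal C_2\cup\mathcal C_3$ has summands of dimension at least two, then $Z$ fixes the span of the components of $u$. Both contradict Steps 1 and 2. If $T$ is unitary and $M$ normalizes a maximal torus, the tangent space of the torus orbit contradicts Step 2.

Suppose $M$ normalizes a group $\bar M$ as in Lemma 7.1, and apply (F6). The group $\mathrm{Sp}_n$ gives a subfield subgroup. For $\mathrm{Sp}_2\otimes\mathrm{Sp}_{n/2}$, the group $Z$ fixes a 4-space containing $\alpha$. The group $G_2$ was excluded above.

Since $\bar M$ is irreducible and $\dim\bar M\ge n-1$, the only other possibilities have $p=3$ and $\bar M=A_2$, $C_3$ or $F_4$. The connected stabilizer of $\alpha$ is then $T_2$, $A_1^3$ or $D_4$. It decomposes $\alpha^\perp$ into three non-degenerate summands. So $Z$ lies properly in the stabilizer in $X$ of this decomposition, contrary to maximality.

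Since $|M\cap T|\ge k$, the claim now follows from (F2).

*Step 4: the permutation modules.*

Use the natural coordinates. In the monomial case no coordinate of $u$ is zero, by Steps 1 and 2. We normalize signs so that coordinates with equal squares are equal. In all cases, partition the coordinates into the level sets of $u$. The vectors with sum zero on each level set form a $Z$-invariant subspace of $\alpha^\perp$.

If all level sets are singletons, then $Z\cap T$ is cyclic or dihedral, and $Z$ is not maximal in $X$. Otherwise Step 2 leaves at most four level sets. If two of them are non-singletons, then $Z$ is tangentially reducible, or lies properly in the stabilizer of a decomposition. So one level set contains all but boundedly many coordinates.

For alternating and symmetric groups this gives $k\le n^{O(1)}$, which is too small. In the monomial case Step 2 gives $u=(1,\dots,1)$. Then $\beta$ is the orbit of $\alpha$ under the even sign changes. So $k\le2^{n-1}$, which forces $q=3$.

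Put $m=\lfloor n/2\rfloor$. The number of points of $\beta$ perpendicular to $\alpha$ is
$$\frac{2^{n-1}-1}{3}\quad(n\text{ odd}),\qquad\frac{2^{n-1}+1+(-3)^m}{6}\quad(n\text{ even}).$$
The corresponding subdegree is divisible by $3^{m-1}$, and $3\nmid s$. So Lemma 2.1(1) gives $(-2)^{n-1}\equiv1\pmod{3^m}$. Thus $3^{m-1}$ divides $n-1$, which is false for large $n$. ∎

**Lemma 7.3.** *$\mathcal D$ is a design of Example 3.3.*

*Proof.* Let $W$ be a minimal non-zero $Y$-invariant subspace, so that $Z=X_W$. It is totally singular, non-degenerate, or a nonsingular point with $q$ even. We use the following consequence of primitivity.

$(\ast)$ *If every point of $\beta$ outside $\alpha+W$ is moved by some element of $Z$ to another point congruent to it modulo $W$, then $\beta\subseteq\alpha+W$.*

Indeed, congruence modulo $W$ is a $Y$-invariant equivalence relation on $\beta$.

*Case 1: $W$ is totally singular and perpendicular to $\alpha$.* Then $\beta\subseteq W^\perp$. For $w\in W$ and $y\in W^\perp\cap\alpha^\perp$, the group $Z$ contains an element acting on $W^\perp$ as $x\mapsto x+(x,y)w$. So $(\ast)$ applies, and $\beta\setminus\{\alpha\}$ consists of tangent neighbours. This contradicts Lemma 2.1(1).

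*Case 2: $W$ is totally singular and not perpendicular to $\alpha$.* Put $W_0=W\cap\alpha^\perp$. Then $Z=X_{W_0}$ if $W_0\ne0$, and $Z=X_{\alpha+W}$ otherwise. The plane $(\alpha+W)/W_0$ has an isometry fixing $\alpha$ and moving $W/W_0$. This is induced by an element of $Z$, unless $T$ is orthogonal and $\dim W=n/2$.

In that case $Z$ contains the maps $x\mapsto x+(x,w_1)w_2-(x,w_2)w_1$ with $w_1,w_2\in W_0$. So $(\ast)$ applies. Then no point of $\beta$ spans an anisotropic plane with $\alpha$, which is again a contradiction.

*Case 3: $W$ is a nonsingular point with $q$ even, or $W$ is non-degenerate and $\alpha$ lies in neither $W$ nor $W^\perp$.* Let $\Pi$ be $\alpha+W$ in the first situation, and the span of the two components of $u$ in the second. Then $Z=X_\Pi$.

Unless $q=2$ and $\Pi$ is a totally isotropic plane in an orthogonal space, $X_\Pi$ contains an element moving $W\cap\Pi$ or $W^\perp\cap\Pi$. In the excepted case $Z$ is parabolic in $X$ and fixes no proper non-degenerate subspace. So $W$ is a point, $\beta$ is the set of its tangent neighbours, and $k=2^{2m-2}-1$, where $n=2m$.

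Let $\varepsilon$ be the type of $V$. Then $v-1=(2^{m-1}-\varepsilon)(2^m+\varepsilon)$ and $s\mid2^{m-1}-\varepsilon$. So $2^m+\varepsilon$ divides $k-1$. But $4(k-1)\equiv-7$ modulo this number, a contradiction.

*Case 4: $\alpha$ lies in a non-degenerate $Y$-invariant subspace, which we rename $W$.* As $\beta$ contains a tangent neighbour, $\dim W\ge3$. Since $k\to\infty$, the group $G_W$ is primitive on $\mathcal P\cap W$. Its point stabilizer is $Z$, so $\beta=\mathcal P\cap W$.

Let $R(W)$ be $|\mathcal P\cap W|-1$ divided by the number of tangent neighbours of $\alpha$ in $W$. Lemma 2.1(1) says that $R(W)=R(V)$.

In the unitary case,
$$R(W)=\frac{q(qy+q+1)}{(q+1)(y+q)},\qquad y=(-q)^{\dim W-1}.$$
This is injective in $y$, so $W=V$, a contradiction.

In the orthogonal case put $c=\gcd(2,q-1)$ and $y=\eta q^{i-1}$. Here $\dim W=2i$ and $\eta$ is the type of $W$, or $\dim W=2i+1$ and $\eta$ is the type of $W\cap\alpha^\perp$. Then
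$$cR(W)=q+\frac{q-c-y}{y^2-1}\quad(\dim W\text{ even}),\qquad cR(W)=q-\frac{q-2}{y+1}\quad(\dim W\text{ odd}).$$
Each expression is injective on the admissible values of $y$. So $\dim W$ and $\dim V$ have different parities, and $q$ is odd. Let $y$ and $y'$ be the parameters for the even and the odd dimension. Equality of the two expressions reads
$$-(q-2)y^2=(q-2)y'-y(y'+1).$$
Comparing $p$-parts gives $y'=\pm y$. If $y'=-y$ then $y=1$, which is impossible. If $y'=y$ then $q=3$. So $V$ has odd dimension, and $W$ is a hyperplane of the same type as $\alpha^\perp$. This is Example 3.3. ∎

### 7.2. Quadratic forms

**Lemma 7.4.** *If $T=\mathrm{Sp}_{2m}(q)$ with $q$ even and $\alpha$ is a quadratic form, then $q=2$ and Theorem 1.1(6) holds.*

*Proof.* Let $\alpha$ have type $\varepsilon$. Via $x\mapsto\alpha+(x,\cdot)^2$, identify $\mathcal P$ with $\{x\in V:\mathrm{Tr}\,\alpha(x)=0\}$, where $\mathrm{Tr}$ is the trace to $\mathbb F_2$.

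The non-zero singular vectors form a suborbit of length $(q^m-\varepsilon)(q^{m-1}+\varepsilon)$. If $q\ge4$, there are also suborbits of nonsingular vectors, of length $q^{m-1}(q^m-\varepsilon)$. Since $v-1=(q^m-\varepsilon)(q^m/2+\varepsilon)$, we get
$$k\equiv1\pmod{q^m/2+\varepsilon}\qquad\text{if }q\ge4. \tag{7.1}$$
We choose $M$ geometric if possible, and go through Aschbacher's classes.

*(i) $M$ fixes a form $\alpha+(w,\cdot)^2$, of type $\eta$.* Then $Z=X_w$. If $w$ is singular, maximality of $Z$ forces $q=2$, and $k=v-1$. Otherwise $Z$ is maximal in $M$, and $k=q^{m-1}(q^m-\eta)$. For $q=2$ this gives $k=v$. For $q\ge4$, (7.1) gives $q=4+2\varepsilon\eta$, which is impossible.

*(ii) $M$ fixes a totally isotropic subspace $W$.* Let $W_0$ be the set of singular vectors in $W$.

Suppose $W_0\ne0$. Then $Z=X_{W_0}$. Since $Z$ fixes $W$, either $W=W_0$, or $q=2$ and $W_0^\perp/W_0$ is a hyperbolic plane. The argument of $(\ast)$ gives $\beta\subseteq W$. In the first case use the maps from Case 1 above, and in the second use the reflections in $W\setminus W_0$. So all vectors of $\beta$ are singular, which forces $q=2$ and $\beta=W_0$. Maximality of $Z$ gives $\dim W_0<m$. This is Example 3.4(a).

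Suppose $W=\langle w\rangle$ is nonsingular, so that $Z\cap T=2\times\mathrm{Sp}_{2m-2}(q)$. Partition $\beta$ by the value of $(x,w)$. This partition is $Y$-invariant, and $Z\cap T$ fixes no vector outside $w^\perp$. Primitivity therefore gives $\beta\subseteq w^\perp$. So $\beta$ contains all $q^{2m-2}-1$ non-zero singular vectors of $w^\perp$. For $q=2$ this is Example 3.4(b).

For $q\ge4$ we get $\theta=(q^{m-1}-\varepsilon)/(q^m-\varepsilon)$. So $\beta$ has $q^{m-1}(q^{m-1}-\varepsilon)$ vectors in each nonsingular suborbit. But the $(Z\cap T)$-orbits on the vectors of $w^\perp$ with a given non-zero norm have lengths $1$ and $q^{2m-2}-1$. This is a contradiction.

*(iii) $M$ preserves a decomposition $V=V_1\perp\dots\perp V_t$.* We include the stabilizers of non-degenerate subspaces here. By maximality of $Z$, no $V_i$ is a hyperbolic plane over $\mathbb F_2$. The group $Z$ contains each $\mathrm O(V_i)$.

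If $Y\cap\prod\mathrm{Sp}(V_i)$ projects to a larger group on $V_i$, then $Y\ge\mathrm{Sp}(V_i)$. This must happen for some $i$. Otherwise $Y$ normalizes $\prod\mathrm O(V_i)$ and fixes $\alpha$. Let $I$ be the $Y$-orbit of such an $i$. The normal subgroup $\prod_{i\in I}\mathrm{Sp}(V_i)$ of $Y$ is transitive on $\beta$, so
$$\beta=\Big\{\sum_{i\in I}x_i:\ x_i\in V_i,\ \mathrm{Tr}\,\alpha(x_i)=0\Big\}.$$
The summands indexed by $I$ are isometric. Either $I$ is a singleton or it contains every index. For $q=2$ we obtain Example 3.4(c) or (d).

Let $q\ge4$. Choose $a\in\mathbb F_q\setminus\mathbb F_2$ and put $\chi(x)=(-1)^{\mathrm{Tr}(a\alpha(x))}$. If $V_i$ has dimension $2m_i$ and type $\eta_i$, the usual Gauss sums give
$$\sum_{x\in\beta}\chi(x)=\prod_{i\in I}\eta_iq^{m_i},\qquad\sum_{x\in\mathcal P}\chi(x)=\varepsilon q^m .$$
Lemma 2.1(1) therefore yields $\prod_{i\in I}\eta_iq^{m_i}-1=\theta(\varepsilon q^m-1)$. If $I$ contains every index, then $\theta=1$. If $I=\{1\}$, then $k-1=(q^{m_1}-\eta_1)(q^{m_1}/2+\eta_1)$, and the equation forces $m_1=m$. Both are impossible.

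*(iv) $M\in\mathcal C_3$.* Then $M$ is primitive on $\mathcal P$, so $\beta=\mathcal P$, which is impossible.

*(v) $M$ is the subfield subgroup over $\mathbb F_{q_0}$.* If $\alpha$ is not defined over $\mathbb F_{q_0}$, then $Z$ fixes a non-zero vector $w$. This gives $Z=X_w\not\le M$. So $\alpha$ is defined over $\mathbb F_{q_0}$, and $k=q_0^m(q_0^m\pm1)/2$, contrary to (7.1).

*(vi) $Y$ lies in no geometric subgroup.* If $q=2$, Aschbacher's theorem gives the last alternative in Theorem 1.1(6).

Let $q\ge4$. Then $M\in\mathcal S$ contains no transvection [13]. Every reducible maximal subgroup of $X$ contains one, so $Z$ is irreducible on $V$. By (7.1), (F2), Lemma 7.1 and (F6), $M\cap T$ is $G_2(q)<\mathrm{Sp}_6(q)$ or $\mathrm{Sz}(q)<\mathrm{Sp}_4(q)$.

The first group is primitive on $\mathcal P$. In the second case, $Z\cap T$ contains an element of order $3$, or an abelian group of odd order at least $(q-1)^2$. The Suzuki group contains neither. ∎

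## 8. Two groups of small rank

It remains to exclude Proposition 5.4(5).

**Lemma 8.1.** *The case $T=\mathrm{PSL}_2(q)$ with $T_\alpha$ dihedral does not occur.*

*Proof.* Here $v=q(q+\varepsilon)/2$, and $T_\alpha$ has a cyclic subgroup of index two and order $(q-\varepsilon)/\gcd(2,q-1)$. This subgroup is normal in $X$ and transitive on $\mathcal D(\alpha)$. So $r$ is a prime dividing its order.

As $v<r^2$, we find that $q$ is even and $s=r=q-\varepsilon$. Then $k=1+j(q+2\varepsilon)/2\le r$ and $|T_\beta|=2k$.

If $\varepsilon=1$, then $k=q/2+2$, which does not divide $|T|$. If $\varepsilon=-1$, then $q+1$ is a Fermat prime and $k\in\{q-1,q/2\}$. For $k=q-1$, the group $Y^\beta$ has a regular cyclic normal subgroup of composite order. For $k=q/2$, the group $Y$ is a 2-group. In neither case is $Y^\beta$ primitive. ∎

**Lemma 8.2.** *The case $T=G_2(q)$ with $T_\alpha=\mathrm{SL}_3^\varepsilon(q).2$ does not occur.*

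*Proof.* Identify $\mathcal P$ with an orbit of nonsingular points of $\Omega_7(q)$ for odd $q$, and with an orbit of quadratic forms for $\mathrm{Sp}_6(q)$ for even $q$. The subdegrees of these overgroups give $k\equiv1$ modulo $q^3+2\varepsilon$ and modulo $q^3/2+\varepsilon$, respectively. In particular $k\ge q^3/2$. We use the lists of maximal subgroups in [4].

Suppose $Z$ is reducible on the 6-dimensional module $\mathcal T$. Then $Z\cap T$ has type $\mathrm{GL}_2^\varepsilon(q).2$ or $\mathrm{SO}_3(q)\times2$, or it is the normalizer of a Borel subgroup of $\mathrm{SL}^\varepsilon_3(q)$. In the first two cases $M$ has type $\mathrm{SO}_4^+(q)$, and $k\le q(q^2-1)/2$, which is too small.

In the third case $M$ is the long root parabolic subgroup. Its radical $R$ has order $q^5$, and $|Z\cap R|\ge q^3$. The fixed points of $Z\cap R$ other than $\alpha$ are tangent neighbours (singular vectors, for even $q$). So $Y\cap R$ is non-trivial on $\beta$, and hence transitive. This gives $k\le q^2$, again too small.

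So $Z$ is irreducible on $\mathcal T$. Then $M$ is irreducible on the natural module and fixes no quadratic form when $q$ is even. The maximal subgroups of bounded order and $\mathrm{PGL}_2(q)$ give $k<q^3/2$.

If $M$ is a subfield subgroup, then $\alpha$ is defined over the subfield, being the only point fixed by $Z$. So $\beta$ misses a suborbit, as in Step 1 of Lemma 7.2.

There remain, for $p=3$, the Ree subgroups and the short root subgroups $\mathrm{SL}_3^\pm(q).2$. In the algebraic group, a long and a short subgroup $A_2.2$ always meet in the normalizer of a maximal torus. This follows from the factorization $G_2=A_2\tilde A_2$ [20].

If $M$ is the Ree group defined by $\varphi$, then $Z\cap T$ lies in the group of $\varphi$-fixed points of $T_\alpha\cap T_\alpha^\varphi$. So $Z$ lies properly in a torus normalizer of $X$, contrary to maximality.

Otherwise $Z\cap T$ is the normalizer of a torus of order $(q-\varepsilon)^2$ or $q^2+\varepsilon q+1$, and $Z$ is maximal in $M$. Hence
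$$k=\tfrac16q^3(q+\varepsilon)(q^2+\varepsilon q+1)\quad\text{or}\quad k=\tfrac13q^3(q^2-1)(q-\varepsilon).$$
Modulo $q^3+2\varepsilon$, each numerator reduces to a polynomial of degree exactly two in $q$. So $k\not\equiv1$ for large $q$. ∎

## 9. Proof of the main theorem

**Proof of Theorem 1.1.** Suppose there are counterexamples with $v$ arbitrarily large. After passing to a subsequence, the conventions of Section 2 apply.

Lemma 4.1 deals with alternating socles, and Lemmas 4.2 and 4.3 deal with parabolic stabilizers. They give (1)–(4).

In every other case, Lemma 5.1 or Proposition 5.4 applies. Non-degenerate subspaces and complementary pairs of dimension at least two are excluded by Lemmas 6.1 and 6.2. Antiflags are excluded by Lemma 6.3. Nonsingular points give (5) by Lemma 7.3, and quadratic forms give (6) by Lemma 7.4. The two remaining actions are excluded by Lemmas 8.1 and 8.2. This is a contradiction.

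The converse was shown in Section 3. ∎

**Proof of Corollary 1.2.** A flag-transitive group of a design with $k=2$ or $k=v-1$ is 2-transitive on points, so we may assume that $\mathcal D$ is non-trivial. In cases (1), (2), (3) and (6) of Theorem 1.1, the group is 2-transitive on points. In cases (4) and (5) it has rank 3, and the design is symmetric. ∎
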